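\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{Assumption A}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\P{{\mathcal P}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\Q{{\mathcal Q}}
\def\RC{{\mathcal R}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Z{{\mathcal Z}}

\title{Dynamic traffic equilibria with random disruptions and rerouting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The existence problem for dynamic user equilibria with recourse is solved for fluid queueing networks in continuous time. Capacities, speeds and demands are bounded stochastic processes with an arbitrary joint law, and travelers choose each edge in view of all that has happened so far. For every $\varepsilon>0$, an $\varepsilon$-equilibrium is constructed as a nonanticipative function of the noise. Exact equilibria are shown to exist on every network, provided the traffic may carry additional randomness which reveals nothing about the future of the noise. When the noise is a sequence of incidents, one randomized public forecast per incident is enough. Finally, the additional randomness is shown to be indispensable, even on an acyclic network with one destination and one bottleneck.
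\end{abstract}

\maketitle

\section{Introduction}

Dynamic traffic assignment describes how selfish travelers spread over a road network in the course of a day. Its equilibrium concept was formulated by Friesz et al.\ \cite{friesz}, and its basic physical model is the fluid queue of Vickrey \cite{vickrey}, studied on networks by Koch and Skutella \cite{ks} and by Cominetti, Correa and Larr\'e \cite{ccl}. In this theory the network is deterministic and the travelers foresee the whole day. On actual roads, accidents and weather change the capacities while the traffic is under way, and drivers who are told of the change take another route. The purpose of this paper is to decide whether an equilibrium exists in that situation.

The model is easily described. Each edge consists of a first-in-first-out queue, served at a random rate, followed by a stretch of road, traveled at a random speed. Several commodities, each with its own origin and destination, enter the network at random rates. We write $Z$ for the process formed by these data and by any other public signal, and $F$ for the cumulative inflows of the commodities into the edges. An \emph{equilibrium with recourse} is a solution of the following problem:
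\begin{enumerate}
\item Given a random flow $F$, find the routing policies of least expected cost. A policy selects the next edge at each node, using the history of $(Z,F)$ up to the time at which the node is reached.
\item Load the network with travelers who use these policies.
\item Find $F$ such that the resulting flow is $F$ itself.
\end{enumerate}
Every traveler thus anticipates how the others will react to disruptions that have not yet occurred. We call the equilibrium \emph{strong} if $F$ is a nonanticipative function of $Z$. We call it \emph{weak} if $F$ may involve further randomness, subject to the condition that the past of $F$ gives no additional information on the future of $Z$.

This problem comes from transportation science. Gao \cite{gao} formulated the assignment of routing policies in stochastic time-dependent networks, and Wijayaratna, Labutis and Waller \cite{wlw} studied it in a cell transmission model. These works are set in discrete time and are directed at computation. Unnikrishnan and Waller \cite{uw} solved a static version by convex programming. A closely related question is whether there is a traffic forecast which remains correct once drivers have reacted to it; see Kaufman, Smith and Wunderlich \cite{ksw} and Bottom \cite{bottom}.

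The existence theory in continuous time, on the other hand, concerns deterministic flows. General results with perfect foresight are due to Zhu and Marcotte \cite{zm}, to Meunier and Wagner \cite{mw}, and to \cite{ccl}. Pham and Sering \cite{ps} treat one commodity with capacities and speeds that vary in a known way. Rerouting is allowed by Graf, Harks and Sering \cite{ghs}, whose travelers act as if the current queues would persist. The broadest framework known to us is that of Graf, Harks and Markl \cite{ghm}. It includes random prediction errors, but these are individual and average out, so that the flow is again deterministic. We know of no existence theorem for problem (1--3) on a general network in continuous time.

There are two obstacles. The first is that the set of nonanticipative maps from $Z$ to $F$ is not compact for convergence in probability, while expected travel times are not continuous for weak convergence of these maps. The second is specific to traffic: what a traveler knows at a node depends on when he gets there, and this is determined by the flow. A small change in a queue may move his decision from one side of an announcement to the other. Such coincidences cannot be dismissed as rare. While a queue drains without inflow, a traveler who joins it leaves at the same instant regardless of when he joined, and this may be the instant of the announcement.

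For the first obstacle we use a technique of Carmona, Delarue and Lacker \cite{cdl} for mean field games: a fixed point is found after reducing the noise to finitely many scenarios, and limits are then taken in law. The distinction between weak and strong equilibria, the form of the compatibility condition, and the use of continuous deviations in the passage to the limit are also found there. For the second obstacle we let a small fraction of the population explore all walks of bounded length, in the manner of Selten's trembles \cite{selten}. Since capacities are finite, the explorers force a time gap between any two travelers on the same walk whose departures are separated by a given mass of traffic. A traveler can therefore imitate the decisions of a slightly earlier one, even if he receives information with a delay. This reduces the game to one in discrete time with finitely many actions.

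Our results are as follows. On every network, for every law of the noise, there is a strong $\varepsilon$-equilibrium for each $\varepsilon>0$ (Theorem \ref{th:approx}), and there is an exact weak equilibrium (Theorem \ref{th:weak}). No Markov property, monotonicity or acyclicity is needed. We do assume that the rates are bounded, that capacities and speeds are bounded away from zero, and that the demand ends at a finite time. A strong equilibrium exists if there are countably many scenarios (Theorem \ref{th:countable}). If the noise is driven by incidents, an equilibrium is obtained by issuing at each incident a randomized forecast, which is exact until the next incident (Theorem \ref{th:forecast}). Finally, strong equilibria need not exist (Theorem \ref{th:counter}). Hence neither the tolerance in the first result nor the randomization in the second and fourth can be removed. Public randomization plays a similar part in the theorem of Harris, Reny and Robson \cite{hrr} on subgame perfect equilibria.

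The paper is organized as follows. Section \ref{se:strong} gives the definitions and constructs the approximate equilibria. Section \ref{se:weak} passes to the limit. Section \ref{se:incidents} treats countable scenarios and incidents, and Section \ref{se:counter} contains the counterexample. The deterministic facts about queues are proved in Appendix \ref{ap:queues}.

\section{Approximate equilibria and discretization}\label{se:strong}

\subsection{The network and the standing assumption}
Let $\C=C(\R_+;\R^\N)$, a Polish space under locally uniform convergence of the coordinates. Any finite or countable family of continuous real paths is regarded as an element of $\C$. We write $x^t$ for the path $x$ stopped at time $t$, $dF$ for the Stieltjes measure of a nondecreasing function $F$, $T_\# m$ for the image of a measure $m$ under a map $T$, and $\P(S)$ for the set of probability measures on $S$.

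We are given a finite directed graph $(V,E)$, possibly with parallel edges and cycles. The edge $e$ leads from $e^-$ to $e^+$ and has length $\ell_e>0$. There is a finite set $K$ of commodities, with origins $o_k$ and destinations $d_k$. The physical data are the paths $\theta=((N_e)_e,(D_e)_e,(U_k)_k)$. Here $N_e'$ is the capacity of $e$, $D_e'$ is the speed on $e$, and $U_k'$ is the rate at which commodity $k$ departs from $o_k$. A traveler of commodity $k$ who enters $e$ at time $s$ and leaves it at time $t$ pays $\varphi_{k,e}(s,t)$.

\begin{assumptionA}
The following conditions hold throughout the paper.
\begin{enumerate}
\item[(A.1)] For each $k$, we have $d_k\ne o_k$, and $d_k$ can be reached from $o_k$.
\item[(A.2)] For some $c\ge1$ and $H>0$, the data $\theta$ belong to the compact set $\Theta$ of families of Lipschitz paths which start from $0$ and satisfy, almost everywhere,
\[
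1/c\le N_e'\le c,\qquad 1/c\le D_e'\le c,\qquad 0\le U_k'\le c\,1_{[0,H]}.
\]
\item[(A.3)] Let $\tau:=\min_e\ell_e/c$ and $\bar\tau:=c\max_e\ell_e+c^2|K|H$. The functions $\varphi_{k,e}$ are Lipschitz, and there are constants $c_2\ge c_1>0$ such that $c_1\le\varphi_{k,e}(s,t)\le c_2$ whenever $\tau\le t-s\le\bar\tau$.
\end{enumerate}
\end{assumptionA}

The main example is the travel time $\varphi_{k,e}(s,t)=t-s$. Tolls, heterogeneous values of time and nonlinear costs of the arrival time are covered as well.

The \emph{noise} is a random element $Z=(\theta,Y)$ of $\Z:=\Theta\times\C$, with an arbitrary law $\lambda$. The component $Y$ represents other public information. Its continuity is a convention, since a bounded signal with jumps can be observed through its time integral. The effect of the convention is that a jump at time $s$ is known to all those who decide after time $s$.

Let $E_k$ be the set of edges $e$ such that $e^-\ne d_k$ and $d_k$ can be reached from $e^+$. Set $R:=c|K|+c^3|E|$. We denote by $\M$ the compact set of families $F=(F_{k,e})$ of nondecreasing paths starting from $0$, such that $F_{k,e}=0$ for $e\notin E_k$ and $F_e:=\sum_kF_{k,e}$ is $R$-Lipschitz. Given $(\theta,F)$, the cumulative unused capacity of $e$ is
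\[
I_e(t):=\max_{s\le t}\bigl(N_e(s)-F_e(s)\bigr),
\]
and the queue length is $F_e+I_e-N_e\ge0$. A traveler entering $e$ at time $t$ waits until this queue has been served and then covers the distance $\ell_e$. He leaves $e$ at time
\begin{equation}\label{eq:exit}
T_e(t):=D_e^{-1}\Bigl(\ell_e+D_e\bigl(N_e^{-1}(F_e(t)+I_e(t))\bigr)\Bigr).
\end{equation}
Nobody waits at a node, and so conservation of the flow reads
\begin{equation}\label{eq:conservation}
\sum_{e^-=v}dF_{k,e}=1_{\{v=o_k\}}\,dU_k+\sum_{e^+=v}(T_e)_\#\,dF_{k,e},\qquad k\in K,\ v\ne d_k.
\end{equation}
Let $\X$ be the set of pairs $x=(z,F)\in\Z\times\M$ satisfying \eqref{eq:conservation}, and let $X=(Z,F)$ be the identity map on $\X$. The following lemma is proved in the appendix.

\begin{lemma}\label{le:exit}
The exit times have the following properties on $\Theta\times\M$.
\begin{enumerate}
\item $T_e$ is nondecreasing and $c^3(R+c)$-Lipschitz, $T_e(t)\ge t+\tau$, and $T_e(t)$ is jointly continuous in $(t,\theta,F)$.
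\item The measure $(T_e)_\#dF_e$ has a density bounded by $c^3$.
\item The set $\{s:T_e(s)\le t\}$, and the restriction of $T_e$ to it, depend only on $\theta^t$ and $F^{(t-\tau)^+}$.
\item The set $\X$ is closed, and $T_e(t)\le t+\bar\tau$ on $\X$.
\end{enumerate}
\end{lemma}

\subsection{Policies and equilibria}
Let $\W_k$ be the set of finite walks from $o_k$ with edges in $E_k$, including the empty walk. A walk is \emph{complete} if it ends at $d_k$. For $w=e_1\cdots e_j$, set $T_w:=T_{e_j}\circ\dots\circ T_{e_1}$, which is the identity if $w$ is empty. A \emph{policy} $\pi$ for commodity $k$ is a family of Borel maps
\[
\pi_w:\R_+^2\times\C\to\P\bigl(\{e:we\in\W_k\}\bigr),\qquad w\in\W_k\text{ not complete}.
\]
The arguments of $\pi_w$ are the departure time, the current time and the history. For a traveler who departs at time $t$, the probability of following $w$ and the mean cost are given by $p^\pi_\emptyset=1$ and
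\begin{align*}
p^\pi_{we}(t,x)&:=p^\pi_w(t,x)\,\pi_w\bigl(t,T_w(t),x^{T_w(t)}\bigr)(e),\\
\Gamma^\pi(t,x)&:=\sum_{we\in\W_k}p^\pi_{we}(t,x)\,\varphi_{k,e}\bigl(T_w(t),T_{we}(t)\bigr)\in[0,\infty].
\end{align*}
A single traveler has no influence on $x$. For $P\in\P(\X)$, we compare the cost of $\pi$ with the cost which the commodity actually pays:
\[
J_k(\pi,P):=\E^P\int\Gamma^\pi(t,X)\,dU_k(t),\qquad C_k:=\sum_e\int\varphi_{k,e}(s,T_e(s))\,dF_{k,e}(s).
\]

\begin{definition}\label{def:eq}
Let $\varepsilon\ge0$. A \emph{weak $\varepsilon$-equilibrium} is a law $P\in\P(\X)$ such that:
\begin{enumerate}
\item $Z$ has law $\lambda$.
\item For each $t$, $F^t$ and $Z$ are conditionally independent given $Z^t$.
\item $\E^P[C_k]\le J_k(\pi,P)+\varepsilon$ for each commodity $k$ and each policy $\pi$.
\end{enumerate}
It is \emph{strong} if, for each $t$, $F^t$ is a.s.\ equal to a Borel function of $Z^t$. When $\varepsilon=0$ we speak of a weak or strong \emph{equilibrium}.
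\end{definition}

Condition (2) is called \emph{compatibility}. It is automatic if $F^t$ is a function of $Z^t$. To see that the definition expresses problem (1--3) of the introduction, we check that the flow is generated by a policy. Let
\[
f_{k,e}(s):=\limsup_{n\to\infty}\,n\bigl(F_{k,e}(s)-F_{k,e}((s-1/n)^+)\bigr),
\]
which is a density of $dF_{k,e}$ and a Borel function of $(s,F^s)$. The \emph{splitting policy} $\hat\pi$ chooses, at node $v$ and time $s$, an edge $e$ leaving $v$ with probability proportional to $f_{k,e}(s)$. If all these rates vanish, it chooses a fixed edge. The next lemma is also proved in the appendix.

\begin{lemma}\label{le:split}
On $\X$ we have $dF_{k,e}=\sum_{w:\,we\in\W_k}(T_w)_\#(p^{\hat\pi}_{we}\,dU_k)$. Consequently $C_k=\int\Gamma^{\hat\pi}(t,X)\,dU_k(t)$.
\end{lemma}

Thus, for $\varepsilon=0$, condition (3) says that the policy which generates the flow is optimal against this flow.

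We fix for each commodity a \emph{default rule}, which leads from any node to $d_k$ along a path with the fewest edges. As a policy, it costs at most $\bar J:=c_2|V|cH$, so equilibrium costs are finite. Let $\pi^{[j]}$ follow $\pi$ for the first $j$ edges and the default rule afterwards. The probability that $\pi$ uses at least $j$ edges is at most $\Gamma^\pi/(c_1j)$. Therefore
\begin{equation}\label{eq:truncate}
\Gamma^{\pi^{[j]}}\le\Bigl(1+\frac{c_2|V|}{c_1j}\Bigr)\Gamma^\pi .
\end{equation}

Although condition (3) is stated on average, it holds conditionally. If $\pi$ is a policy and $A\subset\R_+\times\C$ is Borel, another policy is obtained by using $\pi$ when $(t,X^t)\in A$ at the departure time $t$, and $\hat\pi$ otherwise. Every weak equilibrium therefore satisfies
\begin{equation}\label{eq:wardrop}
\E^P\int1_A(t,X^t)\bigl(\Gamma^{\hat\pi}(t,X)-\Gamma^\pi(t,X)\bigr)\,dU_k(t)\le0.
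\end{equation}
When $P$ is a point mass, this says that almost every traveler takes a cheapest walk, which is the classical notion of dynamic equilibrium.

A map $\Phi:\Z\to\M$ is \emph{nonanticipative} if $\Phi(z)^t$ depends only on $z^t$, for each $t$. Note that a Borel function of $z$ which depends only on $z^t$ is a Borel function of $z^t$. Indeed, $z^t$ extends continuously to an element of $\Z$, by giving slope $1$ to $N_e$ and $D_e$ after time $t$. The main result of this section is the following.

\begin{theorem}\label{th:approx}
For each $\varepsilon>0$ there is a nonanticipative Borel map $\Phi:\Z\to\M$ such that the law of $(Z,\Phi(Z))$ is a strong $\varepsilon$-equilibrium.
\end{theorem}

\subsection{The discretized game}
Fix an integer $L>|V|$ and numbers $\eta,\delta\in(0,1)$. Let $n_L$ be an upper bound on the number of complete walks with at most $L$ edges, valid for all commodities. Set
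\begin{equation}\label{eq:mesh}
h:=\frac{\eta\delta}{2Rn_L},\qquad m:=\Bigl\lceil\frac{H+L\bar\tau}{h}\Bigr\rceil,\qquad n:=\Bigl\lceil\frac{cH}{\delta}\Bigr\rceil .
\end{equation}
We divide each commodity, in order of departure, into $n$ \emph{cohorts} of mass at most $\delta$. The cumulative demand of cohort $l$ is $U_{k,l}:=\min\{(U_k-(l-1)\delta)^+,\delta\}$.

\subsubsection{Itineraries}
An \emph{itinerary} for commodity $k$ is a list $a=((e_1,i_1),\dots,(e_p,i_p))$, where $e_1\cdots e_p$ is a complete walk, $p\le L$, and $0\le i_1\le\dots\le i_p\le m$ are integers. We think of the instruction $e_j$ as being released at time $i_jh$. Let $\A_k$ be the finite set of itineraries, and let $a|_i$ be the sublist of the pairs with $i_j\le i$.

A traveler who holds $a$ and makes his $j$th decision at time $s$ takes the edge $e_j$ with probability $\min\{(s/h-i_j)^+,1\}$. With the remaining probability he discards the itinerary and follows the default rule from then on. In particular, he never uses an instruction before its release.

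An \emph{assignment} is an element $\mu=(\mu_{k,l})$ of the compact set $\Q:=\prod_{k,l}\P(\A_k)$. Under $\mu$, a traveler of cohort $(k,l)$ behaves as follows. With probability $1-\eta$ he draws an itinerary from $\mu_{k,l}$. With probability $\eta$ he is an \emph{explorer}, and he follows a complete walk drawn uniformly among those with at most $L$ edges. Let $p^{\mu,l}_w(t)$ be the probability that his trip begins with $w$ if he departs at time $t$. This is a continuous function of $\mu$ and of the times $T_{w'}(t)$, where $w'$ runs over the proper prefixes of $w$. It vanishes if $w$ has more than $L+|V|$ edges. The flow is determined by the \emph{loading equation}
\begin{equation}\label{eq:loading}
dF_{k,e}=\sum_{l=1}^n\ \sum_{w:\,we\in\W_k}(T_w)_\#\bigl(p^{\mu,l}_{we}\,dU_{k,l}\bigr).
\end{equation}

\begin{lemma}\label{le:loading}
For each $(\mu,\theta)\in\Q\times\Theta$, equation \eqref{eq:loading} has a unique solution $F=\Lambda(\mu,\theta)$ in $\M$, and this solution satisfies \eqref{eq:conservation}. The map $\Lambda$ is continuous. Moreover, $\Lambda(\mu,\theta)^t$ depends only on $\theta^t$ and on the images of the measures $\mu_{k,l}$ under $a\mapsto a|_i$, where $i=\min\{\lfloor t/h\rfloor,m\}$.
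\end{lemma}

The proof is in the appendix. Let $\gamma_a(t)$ be the mean cost, in the flow $\Lambda(\mu,\theta)$, of a traveler who departs at time $t$ with the itinerary $a$. Define
\[
G_{k,l}(a;\mu,\theta):=\int\gamma_a(t)\,dU_{k,l}(t).
\]
By Lemmas \ref{le:exit} and \ref{le:loading}, this function is continuous on $\Q\times\Theta$ and takes values in $[0,2c_2L\delta]$. Integrating the edge costs against \eqref{eq:loading} gives
\begin{equation}\label{eq:realized}
C_k\le\sum_l\sum_a\mu_{k,l}(a)\,G_{k,l}(a;\mu,\theta)+\eta c_2LcH.
\end{equation}

\subsubsection{Reduction to finitely many scenarios}
We now work on $(\Z,\lambda)$, with the filtration $\F_i:=\sigma(Z^{ih})$, $0\le i\le m$. A \emph{plan} is a map $\alpha:\Z\to\A_k$ such that $\alpha|_i$ is $\F_i$-measurable for each $i$. A random assignment $\mu:\Z\to\Q$ is \emph{adapted} if each $\mu_{k,l}$ is a finite convex combination, with constant weights, of point masses $\delta_\alpha$ at plans. In that case, Lemma \ref{le:loading} shows that
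\begin{equation}\label{eq:Phi}
\Phi(z):=\Lambda(\mu(z),\theta),\qquad z=(\theta,y),
\end{equation}
is Borel and nonanticipative.

\begin{lemma}\label{le:discrete}
For each $\varepsilon'>0$ there is an adapted assignment $\mu$ such that, for each cohort $(k,l)$ and each plan $\alpha$,
\[
\E\sum_a\mu_{k,l}(a)\,G_{k,l}(a;\mu,\theta)\le\E\,G_{k,l}(\alpha;\mu,\theta)+\varepsilon'.
\]
\end{lemma}

\begin{proof}
\textit{First step.} We construct a finite filtration which nearly preserves predictions, by rounding iterated conditional laws such as those used in \cite{hk}. Fix $\kappa>0$. By uniform continuity, there is a Borel function $\tilde\theta$ of $\theta$, with finitely many values in $\Theta$, such that replacing $\theta$ by $\tilde\theta$ changes each $G_{k,l}(a;\mu,\theta)$ by at most $\kappa$. Set $\zeta_{m+1}:=\tilde\theta$. For $i=m,\dots,0$, let $\zeta_i$ be an $\F_i$-measurable probability vector on the range of $\zeta_{i+1}$, taking finitely many values, whose $\ell^1$ distance to the conditional law of $\zeta_{i+1}$ given $\F_i$ is at most $\kappa$. Let $\G_i:=\sigma(\zeta_0,\dots,\zeta_i)$. This $\sigma$-field is finite, and it is contained in $\F_i$ for $i\le m$.

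If $\xi=\phi(\zeta_0,\dots,\zeta_{i+1})$ with $|\phi|\le b$, then $\E[\xi\,|\,\F_i]$ is within $\kappa b$ of the $\G_i$-measurable variable $\sum_y\phi(\zeta_0,\dots,\zeta_i,y)\zeta_i(y)$. Hence
\begin{equation}\label{eq:prediction}
\bigl|\E[\xi\,|\,\F_i]-\E[\xi\,|\,\G_i]\bigr|\le2\kappa b\quad\text{a.s.}
\end{equation}

\textit{Second step.} Let $\mathcal S_k$ be the set of plans $\alpha$ such that $\alpha|_i$ is $\G_i$-measurable for each $i$. It is finite and nonempty. For $q\in\prod_{k,l}\P(\mathcal S_k)$, set $\mu^q_{k,l}:=\sum_\alpha q_{k,l}(\alpha)\delta_\alpha$. Associate with $q$ the set of those $q'$ for which each $q'_{k,l}$ is carried by the minimizers of
\[
\mathcal S_k\ni\alpha\mapsto\E\,G_{k,l}(\alpha;\mu^q,\tilde\theta).
\]
These expectations are continuous in $q$. The correspondence thus has a closed graph and nonempty convex values, and Kakutani's theorem gives a fixed point $q$. We take $\mu:=\mu^q$.

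\textit{Third step.} It remains to compare $\mathcal S_k$ with the set of all plans. Fix $(k,l)$ and write $\xi(a):=G_{k,l}(a;\mu,\tilde\theta)$. This variable is $\G_{m+1}$-measurable and bounded by $b:=2c_2L\delta$. The lists $a|_i$ form a finite tree, since $a|_{i+1}$ determines $a|_i$. By backward induction, the minimum of $\E\,\xi(\alpha)$ over all plans is $\E\min_\beta v_0(\beta)$, where
\[
v_m(a):=\E[\xi(a)\,|\,\F_m],\qquad v_i(\beta):=\E\bigl[\min\nolimits_{\beta'}v_{i+1}(\beta')\,\big|\,\F_i\bigr],
\]
and $\beta'$ runs over the successors of the list $\beta$. The minimum over $\mathcal S_k$ is given by the same recursion with $\G_i$ in place of $\F_i$. Apply \eqref{eq:prediction} to the variables of the second recursion. At each step, the uniform distance between the two recursions grows by at most $2\kappa b$. The claim follows with the error $2\kappa+2\kappa b(m+1)$, which is less than $\varepsilon'$ for small $\kappa$.
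\end{proof}

\subsubsection{Imitation of a policy by plans}
The next lemma removes the second obstacle described in the introduction. For a complete walk $w$, let $\Gamma_w(t)$ be the cost of following $w$ from time $t$. By Lemma \ref{le:exit} and (A.3), there is a constant $B_L$ such that $\Gamma_w$ is $B_L$-Lipschitz whenever $w$ has at most $L$ edges. It depends only on $L$ and on the data of Assumption A.

\begin{lemma}\label{le:imitation}
Let $\mu$ be an adapted assignment, and let $P$ be the law of $(Z,\Phi(Z))$, with $\Phi$ as in \eqref{eq:Phi}. Let $\pi$ be a policy for commodity $k$ which always reaches $d_k$ within $L$ edges. Then there are plans $\alpha_1,\dots,\alpha_n$ such that
\[
\sum_l\E\,G_{k,l}(\alpha_l;\mu,\theta)\le J_k(\pi,P)+(3HB_L+4c_2L)\delta .
\]
\end{lemma}

\begin{proof}
\textit{First step: definition of the plans.} Let $t_r:=\inf\{t:U_k(t)\ge r\}\in[0,H]\cup\{\infty\}$ be the departure time of the traveler of rank $r$. Fix $u\in(0,\delta]$. Fix also a point of $[0,1]^L$, whose coordinates are used to make the successive random choices of $\pi$. Let $a^0$ be the itinerary formed by the default path, with all indices equal to $m$.

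Set $\alpha_l:=a^0$ for $l\le2$. For $l\ge3$, let $r:=(l-3)\delta+u$. If $t_r=\infty$, cohort $l$ is empty, and we set $\alpha_l:=a^0$. Otherwise, a traveler who departs at $t_r$ and uses $\pi$ follows a walk $w=e_1\cdots e_p$, making his decisions at times $s_1<\dots<s_p\le mh$. We set
\[
\alpha_l:=\bigl((e_j,i_j)\bigr)_{j\le p},\qquad i_j:=\lceil s_j/h\rceil .
\]
For $i<m$, the list $\alpha_l|_i$ records the decisions of this traveler up to time $ih$. These are determined by $X^{ih}$, hence by $Z^{ih}$. Likewise, $\alpha_l$ is determined by $Z^{mh}$. So $\alpha_l$ is a plan.

\textit{Second step: no itinerary is discarded.} Let $l\ge3$, and let $t$ be in the support of $dU_{k,l}$. Then $U_k(t)-U_k(t_r)\ge\delta$. The explorers who depart during $[t_r,t]$ and follow $w$ therefore have mass at least $\eta\delta/n_L$. Write $w'=e_1\cdots e_{j-1}$. Since $T_{w'}$ is nondecreasing, all of them enter $e_j$ during $[s_j,T_{w'}(t)]$. As $F_{e_j}$ is $R$-Lipschitz, \eqref{eq:loading} and \eqref{eq:mesh} give
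\[
T_{w'}(t)\ge s_j+\frac{\eta\delta}{Rn_L}=s_j+2h\ge(i_j+1)h .
\]
A traveler who departs at time $t$ with $\alpha_l$ thus obeys every instruction, and
\[
\gamma_{\alpha_l}(t)=\Gamma_w(t)\le\Gamma_w(t_r)+B_L(t-t_r).
\]

\textit{Conclusion.} With $\bar t_r:=\min\{t_r,H\}$, it follows for $l\ge3$ that
\[
G_{k,l}(\alpha_l;\mu,\theta)\le\delta\,\Gamma_w(t_r)1_{\{t_r<\infty\}}+\delta B_L\bigl(\bar t_{l\delta}-\bar t_{(l-3)\delta}\bigr).
\]
The last terms add up to at most $3HB_L\delta$. The first two cohorts contribute at most $4c_2L\delta$. Now average uniformly over $u$ and over the point of $[0,1]^L$. The average of the sum of the first terms is at most
\[
\int_0^{U_k(H)}\Gamma^\pi(t_r,X)\,dr=\int\Gamma^\pi(t,X)\,dU_k(t).
\]
After taking expectations, the desired inequality holds on average. It therefore holds for some deterministic choice of $u$ and of the point.
\end{proof}

\subsection{Proof of Theorem \ref{th:approx}}
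Choose first $L$, and then $\eta$ and $\delta$, so that each of the numbers
\[
\frac{c_2|V|\bar J}{c_1(L-|V|)},\qquad \eta c_2LcH,\qquad(3HB_L+4c_2L)\delta
\]
is at most $\varepsilon/4$. Let $\mu$ be given by Lemma \ref{le:discrete} with $\varepsilon'=\varepsilon/(4n)$. Define $\Phi$ by \eqref{eq:Phi}, and let $P\in\P(\X)$ be the law of $(Z,\Phi(Z))$. Only condition (3) of Definition \ref{def:eq} needs a proof. It suffices to consider policies with $J_k(\pi,P)\le\bar J$, since the default rule is one of them. Apply Lemma \ref{le:imitation} to $\pi':=\pi^{[L-|V|]}$. Using \eqref{eq:realized}, the two lemmas and \eqref{eq:truncate}, we obtain
\[
\E^P[C_k]\le\sum_l\E\,G_{k,l}(\alpha_l;\mu,\theta)+\frac\varepsilon2\le J_k(\pi',P)+\frac{3\varepsilon}4\le J_k(\pi,P)+\varepsilon .
\]
This completes the proof. \qed

\section{Weak limits of approximate equilibria}\label{se:weak}

We now let $\varepsilon$ tend to zero. The maps of Theorem \ref{th:approx} need not converge, but the corresponding laws on $\X$ have limit points. This leads to our main existence result.

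\begin{theorem}\label{th:weak}
Under Assumption A, there is a weak equilibrium for every law $\lambda$ of the noise. More precisely, if $P_n$ is a weak $\varepsilon_n$-equilibrium and $\varepsilon_n\to0$, then the sequence $(P_n)$ is tight, and each of its limit points is a weak equilibrium.
\end{theorem}

In the limit, a traveler may learn something from the traffic that he could not have learned from the noise. The next lemma shows that this does not create a profitable deviation. It allows the law of the noise to vary, which will be needed in Section \ref{se:incidents}.

\begin{lemma}\label{le:closed}
Suppose that $P_n\to P$ weakly in $\P(\X)$, and that $P_n$ satisfies condition (3) of Definition \ref{def:eq} with $\varepsilon_n\to0$. Then $P$ satisfies it with $\varepsilon=0$.
\end{lemma}

\begin{proof}
\textit{First step.} The function $C_k$ is lower semicontinuous on $\X$. Indeed, it is the increasing limit as $j\to\infty$ of the bounded continuous functions
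\[
\sum_e\int\min\{(j-s)^+,1\}\,\varphi_{k,e}(s,T_e(s))\,dF_{k,e}(s).
\]
Suppose that $\pi=\pi^{[j]}$ for some $j$, and that all the maps $\pi_w$ are continuous. The map
\begin{equation}\label{eq:observation}
(t,x)\mapsto\bigl(t,T_w(t),x^{T_w(t)}\bigr)
\end{equation}
is continuous by Lemma \ref{le:exit}, because the paths in $\C$ are continuous. So $\Gamma^\pi$ is bounded and continuous on $[0,H]\times\X$, and $\int\Gamma^\pi dU_k$ is bounded and continuous on $\X$. It follows that
\[
\E^P[C_k]\le\liminf_n\E^{P_n}[C_k]\le\lim_nJ_k(\pi,P_n)=J_k(\pi,P).
\]

\textit{Second step.} Now let $\pi=\pi^{[j]}$ be Borel. For each of the finitely many incomplete walks $w$ with fewer than $j$ edges, let $\nu_w$ be the image of the finite measure $dU_k(t)P(dx)$ under \eqref{eq:observation}. We may approximate $\pi_w$ in $L^1(\nu_w)$ by a continuous map $\pi'_w$. After projection onto the simplex, this map takes its values among probability vectors. Let $\pi'$ use these maps, followed by the default rule. Since $\Gamma^\pi$ is a polynomial in the choice probabilities with bounded coefficients, there is a constant $B$, independent of $\pi'$, such that
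\[
|J_k(\pi,P)-J_k(\pi',P)|\le B\sum_w\int|\pi_w-\pi'_w|\,d\nu_w .
\]
The inequality $\E^P[C_k]\le J_k(\pi,P)$ thus extends to $\pi$. By \eqref{eq:truncate}, it extends to all policies.
\end{proof}

Conditional independence is preserved in the limit as long as the law of the conditioning variables is fixed. This is a standard property of stable convergence \cite{jm}, and we recall the argument.

\begin{lemma}\label{le:compatible}
Let $(\Xi,W_n)\to(\Xi,W)$ in law on a product of Polish spaces, the law of $\Xi$ being fixed, and let $\Xi'$ be a Borel function of $\Xi$. If each $W_n$ is conditionally independent of $\Xi$ given $\Xi'$, then so is $W$.
\end{lemma}

\begin{proof}
For a bounded Borel function $g$, write $g_0(\Xi):=g(\Xi)-\E[g(\Xi)\,|\,\Xi']$. The hypothesis says that $\E[g_0(\Xi)\phi(W_n)]=0$ for all such $g$ and all bounded continuous $\phi$. Approximating $g_0(\Xi)$ in $L^1$ by bounded continuous functions of $\Xi$ produces an error which is uniform in $n$. Hence $\E[g_0(\Xi)\phi(W)]=0$.
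\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
A sequence $(P_n)$ as in the statement exists by Theorem \ref{th:approx}. Any such sequence is tight, since the law of $Z$ is fixed and $\M$ is compact. A limit point is carried by the closed set $\X$ and satisfies condition (1) of Definition \ref{def:eq}. It satisfies (2) by Lemma \ref{le:compatible}, applied with $\Xi=Z$, $\Xi'=Z^t$ and $W=F^t$. It satisfies (3) by Lemma \ref{le:closed}.
\end{proof}

\section{Scenarios and incidents}\label{se:incidents}

This section identifies the additional randomness for the two kinds of noise which are most common in applications.

\subsection{Countably many scenarios}
Here no randomization is needed.

\begin{theorem}\label{th:countable}
If $\lambda$ is carried by a countable set, there is a strong equilibrium.
\end{theorem}

\begin{proof}
Let $\Phi_n$ be given by Theorem \ref{th:approx} with $\varepsilon=1/n$. Since $\M$ is compact, a diagonal subsequence converges at each atom $z$ of $\lambda$ to some $\Phi(z)$. If two atoms agree up to time $t$, so do their images under $\Phi$. The law of $(Z,\Phi(Z))$ is therefore a strong equilibrium, by Theorem \ref{th:weak}.
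\end{proof}

\subsection{Consistent forecasts}
Consider finite random times $0=\sigma_0\le\sigma_1\le\cdots$ tending to infinity, and real random marks $\xi_0,\xi_1,\dots$. Write $\Xi_j:=(\sigma_i,\xi_i)_{i\le j}$, and write $\Xi$ for the whole sequence. We say that the noise is \emph{driven by incidents} if the following two conditions hold. First, there are Borel maps $z_j$ with values in $\Z$ such that $Z=z_j(\Xi_j)$ on $[0,\sigma_{j+1}]$. Second, the incidents are announced, in the sense that the paths $(t-\sigma_j)^+$ and $(t-\sigma_j)^+\xi_j$ are among the coordinates of $Y$. An example is a network whose capacities, speeds and demands are modulated by an observed finite Markov chain. If there are only finitely many incidents, one adds dummy ones.

A \emph{forecast} is a random element $\Psi_j$ of $\M$. To publish it at time $\sigma_j$ means to add the paths $t\mapsto(t-\sigma_j)^+\Psi_j(r)$, for rational $r\ge0$, to the signal $Y$.

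\begin{theorem}\label{th:forecast}
Suppose that the noise is driven by incidents. On an extension of the probability space there are forecasts $\Psi_0,\Psi_1,\dots$ and a flow $F$ such that:
\begin{enumerate}
\item For each $j$, $(\Psi_0,\dots,\Psi_j)$ is conditionally independent of $\Xi$ given $\Xi_j$.
\item For each $j$, $F=\Psi_j$ on $[0,\sigma_{j+1}]$ a.s.
\item If $\bar Z$ is the noise obtained by publishing each $\Psi_j$ at time $\sigma_j$, then the law of $(\bar Z,F)$ is a strong equilibrium.
\end{enumerate}
\end{theorem}

By (1), the forecast $\Psi_j$ can be drawn from the past incidents, the earlier forecasts and one new independent uniform variable. By (2) and (3), it comes true until the next incident, and no traveler can profit from knowing it by departing from the prescribed flow.

\begin{proof}
With $\Phi_n$ as above, set $F_n:=\Phi_n(Z)$ and $\Psi_{n,j}:=\Phi_n(z_j(\Xi_j))$. These satisfy (1) trivially, and they satisfy (2) because $\Phi_n$ is nonanticipative. Let $\bar Z_n$ be obtained by publishing the $\Psi_{n,j}$. On the event $\{\sigma_j<t\}$, the variable $\Xi_j$ can be read from $Z^t$. Thus $\bar Z_n^t$ is a Borel function of $(t,Z^t)$, and any policy which observes $(\bar Z_n,F_n)$ can be rewritten as a policy which observes $(Z,F_n)$. The law of $(\bar Z_n,F_n)$ therefore satisfies condition (3) of Definition \ref{def:eq} with $\varepsilon=1/n$.

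Since $\M^\N$ is compact, a subsequence of $(\Xi,Z,(\Psi_{n,j})_j,F_n)$ converges in law to some $(\Xi,Z,(\Psi_j)_j,F)$. Property (1) follows from Lemma \ref{le:compatible}, and (2) is a closed condition. Publishing is a continuous operation on $(\Xi,Z,(\Psi_j)_j)$, so Lemma \ref{le:closed} shows that the law of $(\bar Z,F)$ satisfies the optimality condition. Finally, for $t>0$ we have $F^t=\Psi_j^t$, where $j$ is the last index with $\sigma_j<t$. Hence $F^t$ is a Borel function of $\bar Z^t$.
\end{proof}

\section{A counterexample}\label{se:counter}

We now show that the additional randomness cannot be dispensed with.

\begin{theorem}\label{th:counter}
There is an instance of Assumption A which has no strong equilibrium. The network is acyclic and has eleven edges, of which only one ever has a queue. All travelers have the same destination and minimize their expected travel time. The demands are deterministic, and the noise is generated by one uniform variable and one finitely valued variable, revealed at fixed times.
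\end{theorem}

In the example, a first group of travelers acts before a uniform variable $S$ is revealed. It stays away from the bottleneck only if a later group chooses its route as if by a fair coin, independent of $S$. If a small mass of the first group does use the bottleneck, the choice of the later group becomes a rapidly oscillating function of $S$, and this drives most of that mass away again. A feedback of this kind was used by Rath, Sun and Yamashige \cite{rsy} and by Khan, Rath and Sun \cite{krs} to rule out pure equilibria in static games with freely chosen payoffs. Our task is to produce it from travel times alone.

\subsection{The network}
The nodes are five origins $o_0,\dots,o_4$, a hub $v$ and the destination $d$. Each origin is joined to $d$ by a \emph{bypass} and to $v$ by a \emph{ramp}. The \emph{bottleneck} $e$ leads from $v$ to $d$. Group $i$ departs from $o_i$ at rate $1$ during $[t_i,t_i+m_i]$, where
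\[
t_0=0,\quad t_1=\dots=t_4=3,\qquad m_1=1,\quad m_0=m_2=m_3=m_4=2 .
\]
A sixth commodity, which has no choice to make, departs from $v$ at rate $1$ during $[0,410]$.

Let $S$ be uniform on $[0,1]$, and let $\rho$ be an independent uniform bijection from $\{0,\dots,4\}$ to $\{1,\dots,5\}$. The signal is $Y_t=(t-2)^+S$. Bypasses and ramps have capacity $1$, so they never have a queue. The bypasses have speed $1$. Their length is $3003$ for $i=0$, and $2998+(9-m_i)/4$ for $i\ge1$. The $i$th ramp has length $300-t_i$. Its speed is $1-\rho(i)/10$ during $[5,205]$, and $1$ at other times. A traveler who takes it at time $t_i+t$, with $t\in[0,m_i]$, therefore reaches the hub at time $300+20\rho(i)+t$. The groups arrive one after the other, and the set of groups ahead of group $i$ is $A_i:=\{j:\rho(j)<\rho(i)\}$. For $A\subset\{0,\dots,4\}\setminus\{i\}$, the probability that $A_i=A$ is
\[
p_A:=\frac{|A|!\,(4-|A|)!}{5!}\ge\frac1{30}.
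\]

The bottleneck has length $1$ and speed $1$. To define its capacity, let $M$ be the symmetric matrix indexed by $\{0,\dots,4\}$ with unit diagonal, with $M_{ij}=3/4$ for $i\in\{1,2\}$ and $j\in\{3,4\}$, and with all remaining entries equal to $1/2$. Set $\omega_0:=1$, $\omega_i:=3/4$ for $i\ge1$, and
\[
\omega_{i,A}:=\omega_i\prod_{j\in A}M_{ij}\prod_{j\notin A\cup\{i\}}(1-M_{ij})\in(0,1).
\]
These weights are chosen so that, for all real numbers $y$ and $x_j$,
\begin{equation}\label{eq:weights}
\sum_A\omega_{i,A}\Bigl(y+\sum_{j\in A}x_j\Bigr)=\omega_i\Bigl(y+\sum_{j\ne i}M_{ij}x_j\Bigr).
\end{equation}
We use two smooth functions on $\R\times[0,1]$, both bounded with bounded first derivatives:
\[
g(y,s):=\sum_{j\ge0}\frac{s^j}{j!}\sin\bigl((2j+1)\pi y\bigr),\qquad r(y,s):=1_{\{y>0\}}\exp(-1/y)\sin(s/y).
\]
Define $\psi_{i,A}(y):=\omega_{i,A}\,y$, with the two exceptions
\[
\psi_{0,\{1\}}(y):=\omega_{0,\{1\}}\,y+\kappa g(y,S),\qquad\psi_{1,\{0,3\}}(y):=\omega_{1,\{0,3\}}\,y+\kappa r(y-3,S).
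\]
Here $\kappa\in(0,1/18)$ is so small that $\kappa|\partial_yr|\le1/4$ and that every $\psi_{i,A}'$ is at least $\omega_{i,A}/2$. Note that $|\psi_{i,A}|/p_A\le360$ on $[0,11]$. We prescribe the inverse of the cumulative capacity by $N_e^{-1}(y):=2y$ for $y\le300$, and
\begin{equation}\label{eq:capacity}
N_e^{-1}\bigl(300+20\rho(i)+y\bigr):=1000\rho(i)+\psi_{i,A_i}(y)/p_{A_i},\qquad y\in[0,11],\ i=0,\dots,4.
\end{equation}
We interpolate linearly in the gaps and continue with slope $1$ after the last interval. The slopes lie between two positive constants, so Assumption A holds. Observe that $Z^2$ is deterministic, and that $Z^t$ generates $\sigma(S)$ for $2<t\le5$.

\subsection{Proof of Theorem \ref{th:counter}}
Suppose that a strong equilibrium exists. Let $x_i(t)$ be the mass which enters the $i$th ramp during $[t_i,t_i+t]$, and set $x_i:=x_i(m_i)$. The function $x_0(\cdot)$ is deterministic, and the functions $x_i(\cdot)$, $i\ge1$, are Borel functions of $S$. In particular, all of them are independent of $\rho$.

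\textit{First step: the travel times.} For $s\le410$ we have $F_e(s)\ge s\ge s/2=N_e(s)$, and so $I_e(s)=0$. By \eqref{eq:exit}, a traveler who takes the $i$th ramp at time $t_i+t$ arrives at time
\[
1+N_e^{-1}\Bigl(300+20\rho(i)+t+x_i(t)+\sum_{j\in A_i}x_j\Bigr).
\]
The five groups have total mass $9$, so \eqref{eq:capacity} applies. The average of this time over $\rho$ is $3001+\sum_A\psi_{i,A}(t+x_i(t)+\sum_{j\in A}x_j)$. Let $\Delta_i(t)$ be the expected arrival time by the ramp minus that by the bypass, given the information at departure. By \eqref{eq:weights},
\begin{align}
\Delta_0(t)&=x_0(t)+\E\Bigl[\tfrac12\sum_{j\ge1}x_j-2+\kappa g\bigl(t+x_0(t)+x_1,S\bigr)\Bigr],\label{eq:delta0}\\
\Delta_i(t)&=\tfrac34\Bigl(x_i(t)+\sum_{j\ne i}M_{ij}x_j-3\Bigr)+\tfrac14(m_i-t)\label{eq:deltai}\\
&\qquad+1_{\{i=1\}}\,\kappa r\bigl(t+x_1(t)+x_0+x_3-3,S\bigr),\qquad i\ge1.\nonumber
\end{align}
Apply \eqref{eq:wardrop} to the two policies which always take the ramp and always take the bypass. Since $\Delta_i$ is continuous, we find that, almost surely,
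\begin{equation}\label{eq:support}
\Delta_i\le0\text{ on the support of }dx_i(t),\qquad\Delta_i\ge0\text{ on the support of }d(t-x_i(t)).
\end{equation}

\textit{Second step: the informed groups.} Let $i\ge1$. With the totals $x_j$, $j\ne i$, held fixed, regard \eqref{eq:deltai} as a function of the two masses $x_i(t)$ and $t-x_i(t)$. By the choice of $\kappa$, it is nondecreasing in the first and nonincreasing in the second. If $x_i>0$, then $\Delta_i\le0$ at the last point of the support of $dx_i$, and after that point only the second mass grows. The same argument applies to the bypass. Thus
\begin{equation}\label{eq:complementarity}
x_i>0\ \Longrightarrow\ \Delta_i(m_i)\le0,\qquad x_i<m_i\ \Longrightarrow\ \Delta_i(m_i)\ge0 .
\end{equation}
For $i=2,3,4$ we have $\Delta_i(m_i)=\frac34((Mx)_i-3)$. The matrix $(M_{ij})_{2\le i,j\le4}$ is positive definite, its leading minors being $1$, $7/16$ and $3/16$. Given $x_0$ and $x_1$, the conditions \eqref{eq:complementarity} for $i=2,3,4$ therefore characterize the minimizer of a strictly convex quadratic function on $[0,2]^3$, and they have only one solution. The values
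\begin{equation}\label{eq:solution}
x_2=x_1,\qquad x_3=x_4=2-x_1-x_0/3
\end{equation}
lie in $[0,2]$ and give $(Mx)_i=3$ for $i=1,\dots,4$. Hence \eqref{eq:solution} holds a.s. Set $\epsilon:=2x_0/3$ and $\bar g(y):=\E\,g(y+x_1,S)$. Substituting \eqref{eq:solution} into \eqref{eq:delta0} and \eqref{eq:deltai}, we obtain
\begin{equation}\label{eq:reduced}
\Delta_1(1)=\kappa r(\epsilon,S),\qquad\Delta_0(t)=x_0(t)-x_0/3+\kappa\bar g\bigl(t+x_0(t)\bigr).
\end{equation}

\textit{Third step: the case $x_0>0$.} By \eqref{eq:complementarity} and \eqref{eq:reduced}, we have $x_1=0$ when $\sin(S/\epsilon)>0$, and $x_1=1$ when $\sin(S/\epsilon)<0$. Since $g(y+1,s)=-g(y,s)$,
\[
\bar g(y)=\int_0^1\operatorname{sgn}\bigl(\sin(s/\epsilon)\bigr)\,g(y,s)\,ds .
\]
The primitive of the first factor stays in $[0,\pi\epsilon]$, and both $|g|$ and $|\partial_sg|$ are at most $\exp(1)$. An integration by parts gives $|\bar g|\le2\pi\exp(1)\,\epsilon\le18\epsilon$. At the last point $t$ of the support of $dx_0$ we have $x_0(t)=x_0$, and therefore
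\[
\Delta_0(t)\ge\epsilon-18\kappa\epsilon>0 .
\]
This contradicts \eqref{eq:support}.

\textit{Fourth step: the case $x_0=0$.} Now \eqref{eq:support} and \eqref{eq:reduced} give $\bar g\ge0$ on $[0,2]$. As $\bar g(y+1)=-\bar g(y)$, the function $\bar g$ vanishes identically. So do its Fourier coefficients:
\[
\E\bigl[S^j\exp\bigl((2j+1)\pi\mathrm{i}\,x_1\bigr)\bigr]=0,\qquad j\ge0 .
\]
For $j=0$ this yields $\E\sin(\pi x_1)=0$. Since $0\le x_1\le1$, we conclude that $x_1\in\{0,1\}$ a.s. The equations then become $\E[S^j(1-2x_1)]=0$ for all $j\ge0$, which means that $\E[x_1\,|\,S]=1/2$. This is impossible for a function of $S$ with values in $\{0,1\}$, and the proof is complete. \qed

\medskip
Once $\rho$ is announced at time $5$, which does not change the available information, this noise is driven by incidents. The forecasts of Theorem \ref{th:forecast} therefore cannot be chosen as functions of the incidents in general. We do not know whether a strong equilibrium always exists when there is a single origin as well as a single destination.

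\appendix

\section{Queues and network loading}\label{ap:queues}

The arguments below are familiar for deterministic networks; see \cite{ccl,mw}. We give them in the form needed here.

\begin{proof}[Proof of Lemma \ref{le:exit}]
The function $I_e$ is nondecreasing and $c$-Lipschitz, and it depends continuously on $(N_e,F_e)$. The maps $N_e$, $D_e$ and their inverses have slopes in $[1/c,c]$. Since $F_e+I_e\ge N_e$, statement (1) follows from \eqref{eq:exit}. The same formula gives
\[
F_e(t)-F_e(s)\le c^3\bigl(T_e(t)-T_e(s)\bigr),\qquad s\le t,
\]
which implies (2). If $T_e(s)\le t$, then $s\le t-\tau$, and the evaluation of \eqref{eq:exit} at $s$ uses only $F_e^s$, $N_e^t$ and $D_e^t$. This proves (3).

To see that $\X$ is closed, test \eqref{eq:conservation} against continuous functions with compact support and use (1). Next, summing \eqref{eq:conservation} over $k$ and $v$ gives
\[
\sum_edF_e\bigl(\{r\le t:T_e(r)>t\}\bigr)\le\sum_kU_k(t)\le c|K|H .
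\]
Let $q:=F_e(t)+I_e(t)-N_e(t)$ be the queue length, and let $s\le t$ attain the maximum in $I_e(t)$. Then $I_e$ is constant on $[s,t]$, and $F_e(s)\le F_e(t)-q$. The times $r\in[s,t]$ with $F_e(r)>F_e(t)-q$ thus have $dF_e$-mass $q$. They satisfy $F_e(r)+I_e(r)>N_e(t)$, hence $T_e(r)>t$. We conclude that $q\le c|K|H$, and so $T_e(t)\le t+cq+c\ell_e\le t+\bar\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:split}]
Fix $x\in\X$ and $k$. Let $\beta_e(s)$ be the probability with which $\hat\pi$ chooses $e$ at node $e^-$ and time $s$. Consider the following system for measures $(\nu_e)_{e\in E_k}$:
\[
\nu_e=\beta_e\cdot\Bigl(1_{\{e^-=o_k\}}\,dU_k+\sum_{\tilde e\in E_k:\,\tilde e^+=e^-}(T_{\tilde e})_\#\nu_{\tilde e}\Bigr).
\]
The measures $dF_{k,e}$ solve it by \eqref{eq:conservation}. The measures $\sum_w(T_w)_\#(p^{\hat\pi}_{we}\,dU_k)$ solve it too, as one sees by sorting the walks $w$ according to their last edge. Since $T_e(s)\ge s+\tau$, the solution is unique on $[0,j\tau)$ by induction on $j$. The formula for $C_k$ follows by integrating $\varphi_{k,e}(s,T_e(s))$.
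\end{proof}

\begin{proof}[Proof of Lemma \ref{le:loading}]
For $F\in\M$, let $\RC(F)$ be the family of distribution functions of the measures on the right of \eqref{eq:loading}. Since the probabilities of the continuations of an incomplete walk add up to the probability of that walk, $\RC(F)$ satisfies \eqref{eq:conservation} with the exit times of $F$. The path $\RC(F)^t$ involves only decisions made by time $t$. By Lemma \ref{le:exit}(3), it depends on $(\theta,F)$ only through $\theta^t$ and $F^{(t-\tau)^+}$. An instruction which is absent from $a|_i$, with $i$ as in the statement, is released after time $t$, and a traveler who needs it by time $t$ discards his itinerary. Thus $\RC(F)^t$ depends on $\mu$ only through the stated images.

Suppose that $F\in\M$ and $\RC(F)=F$ on $[0,j\tau]$, which is true of any $F$ for $j=0$. On $[0,(j+1)\tau]$, the images of $d\RC(F)_{k,e}$ and $dF_{k,e}$ under $T_e$ coincide. By conservation and Lemma \ref{le:exit}(2), $\sum_k\RC(F)_{k,e}$ is $R$-Lipschitz on this interval. Hence $F':=\RC(F)^{(j+1)\tau}$ belongs to $\M$. It agrees with $F$ on $[0,j\tau]$, so $\RC(F')=\RC(F)=F'$ on $[0,(j+1)\tau]$. This induction proves existence. The same induction gives uniqueness and the last assertion of the lemma.

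Finally, test \eqref{eq:loading} against continuous functions with compact support. The sum is finite, and the integrands are jointly continuous in $(t,\mu,\theta,F)$. The graph of $\Lambda$ is therefore closed. As $\M$ is compact, $\Lambda$ is continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bottom} J.A. Bottom, \emph{Consistent anticipatory route guidance}, Ph.D. thesis, Massachusetts Institute of Technology, 2000.

\bibitem{cdl} R.~Carmona, F.~Delarue, and D.~Lacker, \emph{Mean field games with common noise}, Annals of Probability \textbf{44} (2016), 3740--3803.

\bibitem{ccl} R.~Cominetti, J.~Correa, and O.~Larr\'e, \emph{Dynamic equilibria in fluid queueing networks}, Operations Research \textbf{63} (2015), 21--34.

\bibitem{friesz} T.L. Friesz, D.~Bernstein, T.E. Smith, R.L. Tobin, and B.W. Wie, \emph{A variational inequality formulation of the dynamic network user equilibrium problem}, Operations Research \textbf{41} (1993), 179--191.

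\bibitem{gao} S.~Gao, \emph{Optimal adaptive routing and traffic assignment in stochastic time-dependent networks}, Ph.D. thesis, Massachusetts Institute of Technology, 2005.

\bibitem{ghm} L.~Graf, T.~Harks, and M.~Markl, \emph{Stochastic prediction equilibrium for dynamic traffic assignment}, arXiv:2409.12650 (2024).

\bibitem{ghs} L.~Graf, T.~Harks, and L.~Sering, \emph{Dynamic flows with adaptive route choice}, Mathematical Programming \textbf{183} (2020), 309--335.

\bibitem{hrr} C.~Harris, P.~Reny, and A.~Robson, \emph{The existence of subgame-perfect equilibrium in continuous games with almost perfect information: a case for public randomization}, Econometrica \textbf{63} (1995), 507--544.

\bibitem{hk} D.N. Hoover and H.J. Keisler, \emph{Adapted probability distributions}, Transactions of the American Mathematical Society \textbf{286} (1984), 159--201.

\bibitem{jm} J.~Jacod and J.~M\'emin, \emph{Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e}, S\'eminaire de probabilit\'es \textbf{15} (1981), 529--546.

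\bibitem{ksw} D.E. Kaufman, R.L. Smith, and K.E. Wunderlich, \emph{User-equilibrium properties of fixed points in dynamic traffic assignment}, Transportation Research Part C \textbf{6} (1998), 1--16.

\bibitem{krs} M.A. Khan, K.P. Rath, and Y.~Sun, \emph{On the existence of pure strategy equilibria in games with a continuum of players}, Journal of Economic Theory \textbf{76} (1997), 13--46.

\bibitem{ks} R.~Koch and M.~Skutella, \emph{Nash equilibria and the price of anarchy for flows over time}, Theory of Computing Systems \textbf{49} (2011), 71--97.

\bibitem{mw} F.~Meunier and N.~Wagner, \emph{Equilibrium results for dynamic congestion games}, Transportation Science \textbf{44} (2010), 524--536.

\bibitem{ps} H.M. Pham and L.~Sering, \emph{Dynamic equilibria in time-varying networks}, arXiv:2007.01525 (2020).

\bibitem{rsy} K.P. Rath, Y.~Sun, and S.~Yamashige, \emph{The nonexistence of symmetric equilibria in anonymous games with compact action spaces}, Journal of Mathematical Economics \textbf{24} (1995), 331--346.

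\bibitem{selten} R.~Selten, \emph{Reexamination of the perfectness concept for equilibrium points in extensive games}, International Journal of Game Theory \textbf{4} (1975), 25--55.

\bibitem{uw} A.~Unnikrishnan and S.T. Waller, \emph{User equilibrium with recourse}, Networks and Spatial Economics \textbf{9} (2009), 575--593.

\bibitem{vickrey} W.S. Vickrey, \emph{Congestion theory and transport investment}, American Economic Review \textbf{59} (1969), 251--260.

\bibitem{wlw} K.P. Wijayaratna, L.N. Labutis, and S.T. Waller, \emph{Dynamic user optimal traffic assignment with recourse}, conference paper, University of New South Wales.

\bibitem{zm} D.~Zhu and P.~Marcotte, \emph{On the existence of solutions to the dynamic user equilibrium problem}, Transportation Science \textbf{34} (2000), 402--414.

\end{thebibliography}

\end{document}
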